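\documentclass[aps,prd,twocolumn,floatfix]{revtex4}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Electrovacuum wormhole geometries in modified teleparallel gravity and the energy conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this work, we ask which $f(T)$ theories admit complete traversable wormholes with ordinary matter and a positive gravitational coupling $f_T$. We consider static and spherically symmetric geometries with two asymptotically flat ends, and an off-diagonal tetrad that is smooth across the throat. We prove that every theory with $f(0)=0$ and $f_T(0)=1$ that is strictly concave near $T=0$ has such wormholes, and that a source-free Maxwell field suffices to support them. The solutions are geodesically complete, have $f_T>0$, and satisfy the null, weak, strong and dominant energy conditions at every point. They exist for every charge above an explicit threshold, and their torsion scalar and curvature become uniformly small as the charge grows. Conversely, we prove that if $f$ is convex and $f_T>0$, the matter threading any such wormhole violates the null energy condition. In particular, the model $f(T)=T+\alpha T^2$ has non-exotic wormholes of this type with $f_T>0$ if and only if $\alpha<0$. The existence result also covers Born-Infeld teleparallel gravity.
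\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) can be written as a theory of a tetrad field, with the torsion scalar $T$ as its Lagrangian. Replacing $T$ by a nonlinear function leads to $f(T)$ gravity~\cite{FF,BF}, which has second order field equations and has been widely used in cosmology~\cite{review}. Its static and spherically symmetric sector depends on the choice of tetrad. The standard choice is the off-diagonal tetrad of~\cite{BMT}, which comes in two real branches that differ by a sign~\cite{branches}. Vacuum solutions of the quadratic model were examined in~\cite{DIS}, and charged solutions were obtained perturbatively in~\cite{NS}.

A traversable wormhole in GR needs matter that violates the null energy condition (NEC)~\cite{MT}. In a modified theory the violation may instead be carried by the gravitational sector, but this is hard to achieve globally. For instance, ghost-free scalar-tensor and $f(R)$ theories can have throats, yet under standard assumptions they have no complete static wormholes~\cite{BS}.

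B\"ohmer, Harko and Lobo~\cite{BHL} studied this question in $f(T)$ gravity, by prescribing the metric and reading off the matter. Their solutions with $T\equiv0$ satisfy the weak energy condition everywhere, but require $f_T(0)<0$, that is, a negative gravitational coupling. Their quadratic example satisfies it near the throat, where $f_T=-3$ for the coupling they display. Among later works, Mai and L\"u~\cite{ML} found ``dark wormholes'', in which $g_{tt}$ tends to zero at one end, and solutions with constant $T$ were given in~\cite{CS}. Landry~\cite{Landry1,Landry2} recently considered wormhole-like branches with Maxwell and fluid sources, using a reconstruction of $f$ and treating the global conditions as further requirements. Other constructions change the theory, by coupling torsion directly to matter~\cite{LWZ,Banerjee} or by using non-metricity~\cite{Ayuso}. Electrovacuum wormholes are also known in Palatini gravity~\cite{Olmo}. We are not aware of an earlier smooth $f(T)$ wormhole with two asymptotically flat ends, $f_T>0$, and minimally coupled matter that obeys the NEC everywhere.

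Here we prove that such wormholes exist. Both the theory and the matter are fixed in advance: $f$ is any function that is strictly concave near $T=0$, and the only source is the Maxwell field. The solutions thus realize the ``charge without charge'' of Misner and Wheeler~\cite{MW}. We also prove that for convex $f$ with $f_T>0$ no matter obeying the NEC can support such a wormhole. For large charge our throats resemble those of Maldacena, Milekhin and Popov~\cite{MMP}, with the classical torsion terms playing the role of their Casimir energy.

The paper is arranged as follows. Section~\ref{sec2} gives the field equations in a form that is regular at a throat. In Section~\ref{sec3} we derive the obstructions, construct the wormholes, and apply the results to specific models. Section~\ref{sec4} contains a discussion.

\section{Modified teleparallel gravity}\label{sec2}

\subsection{Formalism}

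The tetrad $e^i{}_\mu$ defines the metric $g_{\mu\nu}=\eta_{ij}e^i{}_\mu e^j{}_\nu$, with $\eta_{ij}={\rm diag}(1,-1,-1,-1)$, and the torsion $T^\sigma{}_{\mu\nu}=e_i{}^\sigma(\partial_\mu e^i{}_\nu-\partial_\nu e^i{}_\mu)$. With $T_\mu=T^\sigma{}_{\mu\sigma}$, the torsion scalar is
\begin{equation}
T=\tfrac14T^{\sigma\mu\nu}T_{\sigma\mu\nu}+\tfrac12T^{\sigma\mu\nu}T_{\nu\mu\sigma}-T_\mu T^\mu .
\end{equation}
This is the convention of~\cite{BHL}. The opposite sign convention for $T$ interchanges convex and concave in what follows. In geometrized units the action is
\begin{equation}
S=\frac1{16\pi}\int e\,f(T)\,d^4x+S_{\rm matter},
\end{equation}
where $e=|\det e^i{}_\mu|$ and the matter couples only to the metric. We take $f$ to be smooth, and assume throughout that
\begin{equation}
f(0)=0,\qquad f_T(0)=1 .
\end{equation}
Three functions of $T$ will be used repeatedly:
\begin{equation}
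F=f_T,\qquad P=2TF-f,\qquad Y=TF^2 .
\end{equation}
They satisfy
\begin{equation}
P_T=F+2Tf_{TT},\qquad Y_T=FP_T . \label{PY}
\end{equation}

\subsection{Field equations with an off-diagonal tetrad}

We use the proper radial distance $l\in\mathbb R$, so that
\begin{equation}
ds^2=N(l)^2dt^2-dl^2-r(l)^2d\Omega^2 ,
\end{equation}
where $N$ and $r$ are smooth and positive. Let $n^a$ be the unit vector $(\sin\theta\cos\phi,\sin\theta\sin\phi,\cos\theta)$. The tetrad is
\begin{equation}
e^0=N\,dt,\qquad e^a=n^a\,dl+r\,dn^a . \label{tetrad}
\end{equation}
It is smooth on all of $\mathbb R\times\mathbb R\times S^2$. Where $r'=dr/dl>0$ it is the tetrad of~\cite{BMT,BHL}, and where $r'<0$ it is the other real branch. From $de^0=N'dl\wedge dt$ and $de^a=(r'-1)\,dl\wedge dn^a$, the independent torsion components are $N'/N$ and $(r'-1)/r$. The latter is nonzero at a throat and is odd under reflection of the radial direction. Gluing two mirror copies of one side would therefore make the torsion discontinuous, so the two sides must be treated separately.

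Introduce a radial parameter $s$ by $dl=r\,ds$, denote $d/ds$ by a dot, and define
\begin{equation}
v=r'=\frac{\dot r}{r},\qquad u=1-v,\qquad w=\frac{\dot N}{N},
\end{equation}
together with
\begin{equation}
B=Fu,\qquad C=Fw .
\end{equation}
The torsion scalar is then given by
\begin{equation}
r^2T=2u(u-2w),\qquad r^2Y=2B(B-2C). \label{T}
\end{equation}

Up to constant Lorentz transformations, the tetrad is invariant under time translations, time reversal and $O(3)$. The full field equations, including their antisymmetric part, are thus diagonal, with equal angular components. To obtain the three independent ones, replace $dl$ by $h\,dl$ in Eq.~(\ref{tetrad}), which gives
\[
hNr^2T=\frac{2N(h-r')^2-4rN'(h-r')}{h},
\]
and vary $hNr^2f(T)$ with respect to $N$, $h$ and $r$. Setting $h=1$ and $V=TF-f$, we find
\begin{align}
8\pi r^2\rho&=2\dot B+F(1-v^2)-\tfrac12r^2V,\\
8\pi r^2p_r&=F(v^2-1+2vw)+\tfrac12r^2V,\\
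8\pi r^2p_t&=\dot C-\dot B+Fw^2+\tfrac12r^2V,
\end{align}
where $\rho$ is the energy density and $p_r$, $p_t$ are the radial and tangential pressures. For $r'>0$ these are the equations of~\cite{BHL}, apart from a misprinted sign of $f/4$ in the general expression for $\rho$ given there. An equivalent set is
\begin{align}
8\pi r^2p_r&=2(C-B)+\tfrac12r^2P, \label{pr}\\
4\pi r^2(\rho+p_r)&=\dot B+vC, \label{necr}\\
8\pi r^2(\rho+p_t)&=\dot B+\dot C+F(w^2-u^2+2u). \label{nect}
\end{align}

Differentiating the second relation in Eq.~(\ref{T}) gives
\[
r^2\dot Y=-4vB(B-2C)+4(B-C)\dot B-4B\dot C .
\]
We eliminate $\dot B$ and $\dot C$ by Eqs.~(\ref{necr}) and~(\ref{nect}). The terms without matter add up to $4(u+v)(C^2-B^2)+8B^2$. Since $u+v=1$, we obtain the identity
\begin{align}
r^2\dot Y={}&4(B^2+C^2)+16\pi r^2(2B-C)(\rho+p_r)\nonumber\\
&-32\pi r^2B(\rho+p_t). \label{identity}
\end{align}

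\section{Wormhole solutions in $f(T)$ gravity}\label{sec3}

By a \emph{wormhole} we mean a solution with the tetrad~(\ref{tetrad}), defined for all $l\in\mathbb R$, such that
\begin{equation}
r\to\infty,\quad r'\to\pm1,\quad w\to0\quad\text{as } l\to\pm\infty . \label{AF}
\end{equation}
These conditions hold whenever both ends are asymptotically flat in the usual sense. They imply that $T\to0$ at both ends, and that
\begin{equation}
B\to2\ \ (l\to-\infty),\qquad B\to0\ \ (l\to+\infty). \label{ends}
\end{equation}
A throat is a minimum of $r$. The flaring-out condition of~\cite{MT} reads $r''>0$ there, and the NEC reads $\rho+p_r\ge0$ and $\rho+p_t\ge0$.

\subsection{General restrictions}

In vacuum, Eq.~(\ref{identity}) gives $\dot Y\ge0$, with strict inequality near $l=-\infty$. This is incompatible with $Y\to0$ at both ends. Hence \emph{there are no vacuum wormholes, for any $f$}. For convex $f$, ordinary matter does not help.

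\begin{theorem}\label{nogo}
Suppose that $f_T>0$ and $f_{TT}\ge0$ on the closure of the set of values taken by $T$ on a wormhole. Then $\rho+p_r<0$ somewhere.
\end{theorem}

\begin{proof}
Assume that $\rho+p_r\ge0$ everywhere. We construct a barrier that prevents $B$ from falling from $2$ to $0$.

The closure of the range of $T$ is a compact interval containing $0$. Continue $\psi=\ln F$ linearly outside it, so that $\psi$ is a nondecreasing $C^1$ function on $\mathbb R$ with $\psi(0)=0$. By Eq.~(\ref{ends}) we can choose $s_1$, with $r_1=r(s_1)$, such that
\begin{equation}
\ln B(s_1)>\psi(2/r_1^2)+2/r_1^2 . \label{start}
\end{equation}
Let $s_2>s_1$ be the first point at which $B=1/2$. On $[s_1,s_2]$ we have $u>0$, and $r$ ranges over an interval $[R_1,R_2]$. Equations~(\ref{necr}) and~(\ref{T}) give
\begin{equation}
\frac{\dot B}{B}\ge-\frac{vw}{u}=\frac v4\left(\frac{r^2T}{u^2}-2\right). \label{Bineq}
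\end{equation}

For $0<\epsilon\le1$, let $\tau(r)$ be a solution of
\begin{equation}
\left[\psi_T(\tau)+\epsilon\right]r\frac{d\tau}{dr}=\frac{r^2\tau-2}{4},\qquad\tau(R_2)=0 .
\end{equation}
Local solutions exist by Peano's theorem. We have $d\tau/dr<0$ at $\tau=0$, and $d(\tau-2/r^2)/dr>0$ at $\tau=2/r^2$. As $r$ decreases the solution therefore stays in $0\le\tau<2/r^2$, and it exists on all of $[R_1,R_2]$. Define
\begin{equation}
D=\ln B-\psi(\tau)-\epsilon\tau .
\end{equation}
Then $D(s_1)>0$ by Eq.~(\ref{start}), and $D(s_2)\le-\ln2$. Moreover,
\begin{equation}
\dot D\ge\frac{r^2v}{4}\left(\frac{T}{u^2}-\tau\right),\qquad
u=e^{D+\epsilon\tau+\psi(\tau)-\psi(T)} .
\end{equation}

Consider a point where $D\le0$ and this lower bound for $\dot D$ is negative. If $v>0$, then $T<u^2\tau\le\tau$, so that $u\ge e^D$ and $v\le|D|$. If $v<0$, then $T>u^2\tau\ge\tau$, so that $u\le e^{\epsilon\tau}$ and $|v|\le e^{\epsilon\tau}-1$. Now $r$, $\tau$ and $T/u^2$ are bounded on $[s_1,s_2]$, uniformly in $\epsilon$. Hence there is a constant $K$, independent of $\epsilon$, such that
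\[
\dot D\ge-K(|D|+\epsilon)\quad\text{wherever } D\le0 .
\]
Gronwall's inequality, applied from the last zero of $D$, yields $|D(s_2)|\le\epsilon\,(e^{K(s_2-s_1)}-1)$. For small $\epsilon$ this contradicts $D(s_2)\le-\ln2$.
\end{proof}

\subsection{Electrovacuum solutions for concave $f(T)$}

Consider the Maxwell field
\begin{equation}
\mathcal F=\frac{q_eN}{r^2}\,dt\wedge dl+q_m\sin\theta\,d\theta\wedge d\phi ,
\end{equation}
which satisfies $d\mathcal F=d{\star}\mathcal F=0$ for all $N$ and $r$. With $q=(q_e^2+q_m^2)^{1/2}$ and $x=q/r$, its stress-energy tensor is
\begin{equation}
\rho=-p_r=p_t=\frac{x^2}{8\pi r^2}. \label{maxwell}
\end{equation}
It obeys the null, weak, strong and dominant energy conditions.

Fix an interval $I=[T_-,T_+]$, with $T_-<0<T_+$, such that
\begin{equation}
F>0,\quad P_T>0,\quad F\text{ is strictly decreasing on }I. \label{hyp}
\end{equation}
Since $F(0)=P_T(0)=1$, such an interval exists whenever $f$ is strictly concave near $T=0$.

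\begin{theorem}\label{main}
Assume~(\ref{hyp}), and let
\begin{equation}
q^2>\max\left\{\frac{2}{|Y(T_-)|},\ \frac{54}{5\,Y(T_+)}\right\}. \label{threshold}
\end{equation}
Then there is a smooth wormhole with the source~(\ref{maxwell}) and the following properties.

(i) The only critical point of $r$ is a minimum, at which $r=q$ and $r''=-3f_{TT}(0)/q^3$.

(ii) As $l\to\pm\infty$,
\begin{align*}
r'^2&=1-2M_\pm/r+O(r^{-2}),\\
N^2&=N_\pm^2\left[1-2M_\pm/r+O(r^{-2})\right],
\end{align*}
with $0<N_\pm<\infty$ and $M_\pm>q$. The spacetime has no horizon and is geodesically complete.

(iii) $T\in I$ everywhere, so that $f_T>0$. Both $T$ and the Riemann tensor in the static orthonormal frame are bounded by $c/r^2$, where $c$ depends only on $f$ and $I$.

(iv) With $\kappa=-f_{TT}(0)/2$, as $q\to\infty$,
\[
M_+=q+\frac{\kappa+o(1)}{5q},\qquad M_-=q+\frac{203\kappa+o(1)}{15q}.
\]

(v) For each fixed $q$, the solution belongs to a one-parameter family of distinct, geodesically complete electrovacuum wormholes with $f_T>0$.
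\end{theorem}

The proof occupies the rest of this subsection. We write the equations as a regular dynamical system, find two trapping regions that lead to the two ends, and connect them through a throat.

\subsubsection{The dynamical system}

By Eqs.~(\ref{PY}) and~(\ref{hyp}), $Y$ is an increasing smooth coordinate on a neighbourhood of $I$, so we may regard $T$, $F$ and $P$ as functions of $Y$. For $r>0$ and $B>0$, define
\begin{equation}
v=1-\frac BF,\qquad C=\frac B2-\frac{r^2Y}{4B}, \label{vC}
\end{equation}
and consider the smooth autonomous system
\begin{align}
\dot r&=rv,\qquad \dot B=-vC, \label{sys1}\\
r^2\dot Y&=4\left(B^2+C^2-2Bx^2\right). \label{sys2}
\end{align}
We impose the constraint $H=0$, where
\begin{align}
H&=4(B-C)-r^2P-2x^2\nonumber\\
&=2B+r^2Y/B-r^2P-2x^2 . \label{H}
\end{align}
Using $dP=dY/F$, we find
\[
\dot H=\frac{4C}{B}\dot B+\frac vB\,r^2\dot Y+v\left(2H-4B+8x^2\right)=2vH ,
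\]
so the constraint is preserved.

Given an orbit with $H=0$, define $l$ by $dl=r\,ds$ and $N$ by $\dot N/N=C/F$. By Eqs.~(\ref{T}) and~(\ref{vC}), the torsion scalar of the resulting tetrad is $Y/F^2=T$, as required. Equation~(\ref{pr}) gives $8\pi r^2p_r=-x^2$, and Eq.~(\ref{necr}) gives $\rho+p_r=0$. Since $B>0$, comparing Eqs.~(\ref{identity}) and~(\ref{sys2}) gives $8\pi r^2(\rho+p_t)=2x^2$. Thus every such orbit solves all the field equations with the source~(\ref{maxwell}).

We need four facts about these orbits.

(a) For $T\neq0$, let $k=Y/P$. Since $dY=F\,dP$ and $P_T>0$, $k$ is a weighted mean of $F$ between $0$ and $T$. Hence
\begin{equation}
F<k<1\ \ (T>0),\qquad 1<k<F\ \ (T<0). \label{k}
\end{equation}
The constraint takes the form
\begin{equation}
r^2P\,(B-k)=2B(B-x^2). \label{constraint}
\end{equation}

(b) At $T=0$ the constraint gives $B=x^2$. Then $C=x^2/2$ and $r^2\dot Y=-3x^4<0$.

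(c) If $r\ge q$ and $T=T_\pm$, then $\dot Y>0$. Indeed, $\dot Y\le0$ means $C^2\le2Bx^2-B^2\le x^4$. In that case
\begin{align*}
r^2Y&=2(B-C)^2-2C^2\ge-2x^4,\\
r^2Y&\le\tfrac83B^2+6C^2\le12Bx^2-\tfrac{10}3B^2\le\tfrac{54}5x^4,
\end{align*}
where we used $-2BC\le B^2/3+3C^2$. For $r\ge q$ these bounds exclude $T=T_\pm$, by Eq.~(\ref{threshold}).

(d) Equations~(\ref{vC}) and~(\ref{sys1}) give
\begin{equation}
\frac{d}{ds}\ln\frac{B}{\sqrt x}=\frac{v\,r^2Y}{4B^2}. \label{mono}
\end{equation}

\subsubsection{The two trapping regions}

Let $F_+=F(T_+)$, so that $0<F_+<1$. We define two open subsets of the constraint surface:
\begin{align*}
U_+:\quad&r>q,\quad T_-<T<0,\quad 0<B<\sqrt x;\\
U_-:\quad&r>q,\quad 0<T<T_+,\quad \sqrt x<B<2,\\
&r^2Y<64/F_+ .
\end{align*}
We claim that an orbit in $U_+$ stays there as $s$ increases, that an orbit in $U_-$ stays there as $s$ decreases, and that $r\to\infty$ monotonically in both cases.

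In $U_+$ we have $B<1<k<F$. Therefore $v>1-\sqrt x>0$, and Eq.~(\ref{constraint}) gives $B>x^2$. As $s$ increases, $r$ increases, and $B/\sqrt x$ decreases by Eq.~(\ref{mono}). A first exit point would thus have $T=0$ or $T=T_-$. These are excluded by (b) and (c) respectively, since the flow there points into $U_+$.

In $U_-$ we have $B>x^2$ and $P>0$. Equations~(\ref{k}) and~(\ref{constraint}) give $B>k>F$, and
\begin{equation}
-v>B-k>\frac{2\sqrt x\,(\sqrt x-x^2)}{r^2P(T_+)}>0 . \label{vminus}
\end{equation}
As $s$ decreases, $r$ and $B/\sqrt x$ both increase. At a first exit point we would therefore still have $B>\sqrt x>x^2$. By (b) this excludes $T=0$, and so $B>k$ and $v<0$ hold there too. Three boundaries remain. On each, the bounded quantity has a positive $s$-derivative, so the boundary cannot be reached from inside as $s$ decreases.

At $T=T_+$ we have $\dot Y>0$, by (c).

At $B=2$, Eqs.~(\ref{vC}) and~(\ref{constraint}) give
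\[
C=1-\frac{k(2-x^2)}{2(2-k)}>0 ,
\]
so that $\dot B=-vC>0$.

Finally, put $y=r^2Y$. We have $v\ge1-2/F_+$ and $B^2-2Bx^2\ge-1$. Also $4C^2=B^2-y+y^2/(4B^2)\ge y^2/16-y$. Hence
\begin{align*}
\dot y&=2vy+4\left(B^2+C^2-2Bx^2\right)\\
&\ge y\left(\frac y{16}-\frac4{F_+}\right)+y-4 ,
\end{align*}
which is positive at $y=64/F_+$.

This proves that both regions are trapping. If $r$ remained bounded along one of these half-orbits, the orbit would stay in a compact part of the domain of the system, and would exist for an infinite range of $s$. But $|v|=|d\ln r/ds|$ would be bounded below by a positive constant, by $v>1-\sqrt x$ or Eq.~(\ref{vminus}). This is a contradiction, so $r\to\infty$. Since $|v|\le2/F_+$, both $|s|$ and $|l|$ diverge as well. The claim follows.

The torsion scalar decays in both regions. In $U_+$ we have $P_T\ge1$, so Eq.~(\ref{constraint}) gives
\[
r^2|T|\le r^2|P|\le\frac{2\sqrt x\,(\sqrt x-x^2)}{1-\sqrt x}=2x(1+\sqrt x+x)\le6 .
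\]
In $U_-$ we have $T=Y/F^2$ with $F>F_+$. Thus, in both cases,
\begin{equation}
|T|\le\frac{64}{F_+^3\,r^2}. \label{decay}
\end{equation}

\subsubsection{The throat}

Take the initial data
\begin{equation}
r=q,\qquad B=1,\qquad T=0\qquad\text{at } s=l=0 . \label{data}
\end{equation}
They satisfy $H=0$ and $v=0$, and (b) gives $\dot T=-3/q^2$. The equation $\dot B=-vC$ is equivalent to
\begin{equation}
\frac{d}{ds}\left(\frac vN\right)=\frac{u\dot F}{FN}. \label{flare}
\end{equation}
Near $s=0$ the function $T$ is strictly decreasing, so $F$ is strictly increasing, and so is $v/N$. For small $s\ne0$, therefore, $v$ has the sign of $s$, $Y$ has the opposite sign, and $r>q$. By Eq.~(\ref{mono}), $B/\sqrt x$ decreases strictly through the value $1$.

The orbit thus lies in $U_+$ for small $s>0$, and in $U_-$ for small $s<0$. By the trapping property it exists for all $l\in\mathbb R$, and $v$ has no other zero. Equation~(\ref{flare}) gives $r''(0)=\dot v(0)/q=-3f_{TT}(0)/q^3$. This proves (i).

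\subsubsection{Asymptotic flatness and the masses}

Define a mass function $\mu$ by
\begin{equation}
(1-B)^2=1-\frac{2\mu}r+\frac{q^2}{r^2}. \label{mu}
\end{equation}
In either region we may use $r$ as the variable, with $dB/d\ln r=-C$. Then
\begin{align}
\frac{d\mu}{dr}&=B-\frac{B^2+x^2}2-(1-B)C \label{dmu1}\\
&=\frac{r^2}4(P-Y), \label{dmu2}
\end{align}
where we used $C=B-x^2/2-r^2P/4$ and $BC=B^2/2-r^2Y/4$.

By Eq.~(\ref{k}), $P-Y=P(1-k)$ is positive for $T\ne0$, and it is $O(T^2)$. By Eq.~(\ref{decay}), $\mu$ therefore increases to a finite limit $M_\pm$, with $\mu=M_\pm+O(1/r)$. The data~(\ref{data}) have $\mu=q$, so
\begin{equation}
M_\pm=q+\frac14\int_q^\infty r^2(P-Y)\,dr>q , \label{mass}
\end{equation}
with the integral taken along the corresponding side.

Equation~(\ref{mu}) now shows that $(1-B)^2\to1$. Hence $B\to0$ in $U_+$, where $B<1$, and $B\to2$ in $U_-$, where $B>F_+$. Since $F=1+O(r^{-2})$, we have $v=1-B+O(r^{-2})$. This gives $r'\to\pm1$ and the expansion of $r'^2$ in (ii). From Eqs.~(\ref{mu}) and~(\ref{dmu1}),
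\[
(1-B)C=\frac\mu r-x^2-\frac{d\mu}{dr}=\frac{M_\pm}r+O(r^{-2}).
\]
Therefore $w\to0$, and $d\ln N/d\ln r=w/v=M_\pm/r+O(r^{-2})$. Integration gives the expansion of $N^2$, with $0<N_\pm<\infty$.

In particular, $N$ lies between two positive constants. Along a geodesic with affine parameter $\sigma$, the energy $N^2dt/d\sigma$, the angular momentum and the norm of the tangent are conserved. They bound $dt/d\sigma$, $dl/d\sigma$ and the angular velocity, so the geodesic is complete. Radial light rays, and particles with energy per unit mass above $\sup N$, travel from one end to the other. This proves (ii).

Up to signs, the Riemann components in the static frame are
\[
\frac{1-v^2}{r^2},\qquad\frac{vw}{r^2},\qquad\frac{\dot v}{r^2},\qquad\frac{\dot w+w^2-vw}{r^2}.
\]
The quantities $B$, $F^{\pm1}$ and $C=B-x^2/2-r^2P/4$ are bounded independently of $q$. So are $\dot B$, $\dot F$ and $\dot C$, by Eqs.~(\ref{sys1}), (\ref{sys2}) and~(\ref{nect}). All four numerators are thus uniformly bounded. Together with Eq.~(\ref{decay}), this proves (iii).

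Next let $q\to\infty$ at fixed $x\in(0,1)$. By Eqs.~(\ref{decay}) and~(\ref{dmu2}), $k\to1$ and $\mu-q=O(1/q)$, so that $(1-B)^2\to(1-x)^2$. Thus $B\to x$ in $U_+$, while $B\to2-x$ in $U_-$, where $B>\sqrt x$. Equation~(\ref{constraint}) then gives
\[
r^2T\to-2x^2\ \text{ in }U_+,\qquad r^2T\to2(4-x^2)\ \text{ in }U_- .
\]
Now $P-Y=\kappa T^2+O(T^3)$, and Eq.~(\ref{mass}) reads
\[
q(M_\pm-q)=\frac14\int_0^1r^4(P-Y)\,dx .
\]
The integrand is uniformly bounded, by Eq.~(\ref{decay}). By dominated convergence the two limits are $\kappa\int_0^1x^4dx=\kappa/5$ and $\kappa\int_0^1(4-x^2)^2dx=203\kappa/15$. This proves (iv).

Lastly, replace~(\ref{data}) by $r=r_*$, $B=q^2/r_*^2$, $T=0$, which also satisfy $H=0$. Fix a small $\delta>0$. The regions $U_\pm$ are open, and orbits depend continuously on their data. For $r_*$ close to $q$ the new orbit therefore lies in $U_\pm$ at $s=\pm\delta$, and has $\dot T<0$ on $[-\delta,\delta]$. The proofs of asymptotic flatness and completeness used only the trapping in $U_\pm$, so they apply unchanged. The scalar $T$ vanishes on exactly one sphere, of radius $r_*$, so different values of $r_*$ give different solutions. This proves (v) and completes the proof of Theorem~\ref{main}.\hfill$\square$

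\subsection{Specific $f(T)$ models}

\subsubsection{Teleparallel gravity: $f(T)=T$}

As a check, consider the linear theory. Here $P=Y$, so $\mu$ is constant by Eq.~(\ref{dmu2}), and Eq.~(\ref{mu}) is the Reissner-Nordstr\"om relation for $r'^2$. Theorem~\ref{nogo} reduces to the familiar NEC violation of GR. The data~(\ref{data}) now give
\begin{equation}
r\equiv q,\qquad\dot w=1-w^2,\qquad N\propto\cosh(s+s_0), \label{BR}
\end{equation}
with $\tanh s_0=1/2$. This is the Bertotti-Robinson spacetime ${\rm AdS}_2\times S^2$, an infinite tube that never flares out.

\subsubsection{Quadratic gravity: $f(T)=T+\alpha T^2$}

This is the model considered in~\cite{BHL}. We have
\[
F=1+2\alpha T,\quad P_T=1+6\alpha T,\quad Y=T(1+2\alpha T)^2 .
\]
For $\alpha<0$, condition~(\ref{hyp}) holds for any $T_-<0$ and any $0<T_+<1/(6|\alpha|)$. As $T_\pm$ approach the ends of this range, $Y(T_-)\to-\infty$ and $Y(T_+)\to2/(27|\alpha|)$. Theorem~\ref{main} thus provides a wormhole, with $f_T>2/3$ everywhere, for every
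\begin{equation}
q^2>\frac{729}5\,|\alpha| .
\end{equation}
For $\alpha\ge0$, Theorem~\ref{nogo} applies. Consequently, \emph{the quadratic model has a wormhole with $f_T>0$ and matter obeying the NEC if and only if $\alpha<0$}.

The same conclusion holds for a general theory at small torsion. If $f_{TT}(0)\ne0$, then wormholes that obey the NEC and have arbitrarily small $\sup|T|$ exist if and only if $f_{TT}(0)<0$. This follows from Theorem~\ref{nogo} and part (iii) of Theorem~\ref{main}.

\subsubsection{Born-Infeld gravity}

For the model of Ferraro and Fiorini~\cite{FF},
\begin{equation}
f(T)=\lambda\left(\sqrt{1+2T/\lambda}-1\right),\qquad\lambda>0,
\end{equation}
one finds $F=(1+2T/\lambda)^{-1/2}$, $P=\lambda(1-F)$ and $Y=\lambda(1-F^2)/2$. Condition~(\ref{hyp}) holds on the whole domain $T>-\lambda/2$, on which $Y$ ranges over $(-\infty,\lambda/2)$. Electrovacuum wormholes therefore exist for every
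\begin{equation}
q^2>\frac{108}{5\lambda}.
\end{equation}

\section{Summary and Discussion}\label{sec4}

We have shown that $f(T)$ gravity admits smooth, geodesically complete, traversable wormholes with two asymptotically flat ends, in which $f_T$ is positive and the matter satisfies all the standard energy conditions everywhere. Strict concavity of $f$ near $T=0$ is sufficient, and the matter can be a source-free Maxwell field. Some matter is necessary, since there are no vacuum wormholes. For convex $f$ with $f_T>0$, no matter that obeys the NEC is sufficient.

The mechanism is visible at large charge. After rescaling $r$ by $q$ and $Y$ by $q^{-2}$, the system~(\ref{sys1})--(\ref{sys2}) tends to that of GR, so on bounded intervals of $s$ the throat approaches the tube~(\ref{BR}). That tube is on the verge of flaring out, which is also the starting point of~\cite{MMP}. Along it $T=2(1-2w)/q^2$ decreases, and by Eq.~(\ref{flare}) an arbitrarily small negative $f_{TT}$ opens it at both ends. Kanai, Maeda and Yoshida~\cite{KMY} showed that higher-derivative corrections in the usual effective field theory cannot do this, because the symmetry of the near-horizon geometry constrains the effective stress-energy tensor. There is no conflict with their result, since the tetrad, and with it $T$, does not share the ${\rm AdS}_2$ symmetry of the metric.

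Large wormholes have small curvature, but a large redshift. In $U_+$ we have $w>0$, so $N$ is increasing, and the limit~(\ref{BR}) shows that $N(0)/N_+\to0$ as $q\to\infty$. The wormholes are also asymmetric: by (iv), the two masses differ at large $q$ when $f_{TT}(0)<0$.

Our results have three limitations. They concern the tetrad~(\ref{tetrad}), and the obstructions are not claimed for other tetrads. The threshold~(\ref{threshold}) is sufficient, but we do not claim that it is optimal. Finally, $f_T>0$ fixes the sign of the gravitational coupling but does not establish stability. That question is tied to the strong coupling problem of $f(T)$ gravity around flat space~\cite{strong}, and we leave it open.

\end{document}
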